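\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A direct proof of the identification theorem\\
for BSDEs driven by a random measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a solution $(Y,Z,U)$ of a BSDE driven by a continuous local martingale and a
random measure, for which $Y_t=v(t,X_t)$ with $X$ a special weak Dirichlet process.
Bandini and Russo expressed $Z$ and $U$ through $v$ by means of a chain rule for such
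processes. We give a short proof of their theorem which uses no chain rule. The field
$U$ is read off from the jumps of $Y$, and $Z$ is obtained by differentiating a local
Cauchy--Schwarz inequality. Several of the original assumptions are not needed.
\end{abstract}

\section{Introduction}

The subject of this note is the backward equation
\begin{align}\label{BSDE}
Y_t&=\xi+\int_{]t,T]}\tilde g(s,Y_{s-},Z_s)\,d\zeta_s
+\int_{]t,T]\times\R}\tilde f(s,e,Y_{s-},U_s(e))\,\lambda(ds\,de)\nonumber\\
&\quad-\int_{]t,T]}Z_s\,dM_s-\int_{]t,T]\times\R}U_s(e)\,(\mu-\nu)(ds\,de),
\end{align}
where $M$ is a continuous local martingale, $\mu$ is an integer-valued random measure
with compensator $\nu$, $\zeta$ is a continuous increasing adapted process and
$\lambda$ is a predictable random measure. Suppose that $Y_t=v(t,X_t)$ for a
deterministic function $v$ and an underlying process $X$. The \emph{identification
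problem} asks for formulae giving $Z$ and $U$ in terms of $v$.

Such formulae were first obtained in specific Markovian models: see \cite{FT} for
Brownian noise, \cite{BBP} for jump-diffusions and \cite{CF} for pure jump processes.
The general result is due to Bandini and Russo \cite[Theorem 3.8]{BR18}. They allow
$X$ to be a special weak Dirichlet process of finite quadratic variation, whose totally
inaccessible jumps are a predictable function $\tilde\gamma$ of the atoms of $\mu$, and
they take $v$ of class $C^{0,1}$. Under further conditions on $\mu$ and on the large
jumps of $X$, they show that
\[
Z_t=\partial_xv(t,X_t)\,\frac{d\langle X^c,M\rangle_t}{d\langle M\rangle_t},\qquad
U_t(e)=v(t,X_{t-}+\tilde\gamma(t,e))-v(t,X_{t-})+H_t(e),
\]
where the integral of $H$ against $\mu-\nu$ vanishes. A companion result
\cite[Theorem 3.14]{BR18} identifies $U$ for less regular $v$ when $M$ and $\zeta$ are
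absent.

Their proof rests on the $C^{0,1}$ chain rule of \cite{BR17}, which extends
\cite{GR,CJMS}. That rule is derived with the help of smooth approximations and of an
It\^o formula for c\`adl\`ag finite quadratic variation processes, whose proof
separates large and small jumps. The chain rule produces an integral against the
compensated jump measure of $X$, which must then be converted into an integral against
$\mu-\nu$; this occupies most of the appendix of \cite{BR18}. Uniqueness of the
canonical decomposition and the computation of a predictable bracket finish the
argument. Later papers improve individual stages. In \cite{BR20} the conversion is
carried out under a weaker assumption on $\mu$. Bouchard and Vallet \cite{BV} replace
smooth approximation by a truncation of the small jumps. The most economical treatment
we know is \cite{BR24}, where the remainder in the chain rule is shown to be predictable
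by computing its jumps. There too, the tool for identification is a full decomposition
of $v(\cdot,X)$ in terms of the jump measure of $X$.

We use none of these stages. The equation already says that $Y$ is a semimartingale and
displays its decomposition, so there is no need to construct a second one. It is enough
to examine $Y$ near a single time.
\begin{enumerate}
\item We compute $\Delta Y_t$ from \eqref{BSDE} and from $Y=v(\cdot,X)$. The comparison
shows that $\int H_t(e)\,\mu(\{t\},de)$ is predictable, and all the assertions about
$U$ follow from this.
\item Near a continuity point $t$ of $X$, we freeze $\partial_xv$ at the value
$c=\partial_xv(t,X_t)$ and bound the increments of $[Y-cX,M]$ by the Cauchy--Schwarz
inequality. Differentiation with respect to $d\langle M\rangle$ gives $Z_t$. The jumps
of $X$ need no treatment, since $d\langle M\rangle$ does not charge countable sets.
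\end{enumerate}
Apart from textbook material, we use only the fact that covariation by regularization
agrees with the usual bracket on semimartingales. The proof also removes the structural
assumptions on $\mu$, the integrability conditions on the jumps and on $H$, and, as far
as $U$ is concerned, all continuity of $v$.

Some ingredients are borrowed. Reading the jump integrand off $\Delta Y$ is a familiar
device, used for instance in \cite{CS} for Markov chains and in \cite{CFJ} for marked
point processes. Related jump computations occur in the appendix of \cite{BR18} and in
the chain rules of \cite{BR24,Ke}. The splitting of an increment of $v(\cdot,X)$ into a
space increment and an adapted time increment, the latter being negligible against a
martingale, comes from Gozzi and Russo \cite[Proposition 3.10]{GR}. What we add is the
use of the single identity \eqref{key} for an arbitrary $\mu$, and the differentiation
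argument based on \eqref{local}.

Section \ref{S2} collects definitions and standard facts. The whole proof is in Section
\ref{S3}, and Section \ref{S4} returns briefly to the examples of \cite{BR18}.

\section{Notations and preliminaries}\label{S2}

We work on $[0,T]$, with a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t),\P)$ satisfying the usual conditions. Equalities of
processes and inclusions of random sets hold up to evanescence, and $F_{0-}=F_0$ for a
c\`adl\`ag process $F$. A \emph{predictable field} is a
$\mathcal P\otimes\mathcal B(\R)$-measurable function on $\Omega\times[0,T]\times\R$,
where $\mathcal P$ is the predictable $\sigma$-field. We write $v\in C^{0,1}$ if $v$ and
$\partial_xv$ are continuous on $[0,T]\times\R$.

\subsection{Integer-valued random measures}

The reference for this subsection is \cite[Section II.1]{JS}. An integer-valued random
measure on $[0,T]\times\R$ has the form
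\[
\mu(dt\,de)=\sum_{s>0}\one_D(s)\,\delta_{(s,\beta_s)}(dt\,de),
\]
with $D$ a thin set and $\beta$ an optional process. Let $\nu$ be a version of its
compensator with $\nu(\{t\}\times\R)\le1$, and put
\[
J=\{(\omega,t):\nu(\omega,\{t\}\times\R)>0\},\qquad
K=\{(\omega,t):\nu(\omega,\{t\}\times\R)=1\},
\]
$\nu^c=\one_{J^c}\,\nu$ and $\nu^d=\one_J\,\nu$. Integration over $]0,t]\times\R$ is
denoted by $W\star\mu_t$, $W\star\nu_t$. We need two facts:
\begin{gather}
\E[W\star\mu_T]=\E[W\star\nu_T]\quad\text{for every predictable field }W\ge0,
\label{comp}\\
\text{every predictable subset of $D$ is contained in $K$.}\label{Kmax}
\end{gather}
The first is the defining property of $\nu$. For the second, such a set is a countable
union of graphs of predictable times $S$ \cite[I.2.23]{JS}, and for each of them
$\nu(\{S\}\times\R)=\E[\mu(\{S\}\times\R)\,|\,\mathcal F_{S-}]=1$ on $\{S\le T\}$
\cite[II.1.17]{JS}.

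For a predictable field $W$, set
\[
\hat W_t=\int_\R W_t(e)\,\nu(\{t\},de),\qquad
\tilde W_t=W_t(\beta_t)\one_D(t)-\hat W_t .
\]
One writes $W\in\mathcal G^2(\mu)$ (resp.\ $\mathcal G^2_{\rm loc}(\mu)$) if the
integrals $\hat W_t$ converge absolutely and $\sum_{s\le\cdot}\tilde W_s^2$ is
integrable (resp.\ locally integrable). The process $\hat W$ is then predictable, and
$W\star(\mu-\nu)$ is by definition the unique purely discontinuous local martingale,
null at $0$, whose jump process is $\tilde W$ \cite[II.1.25, II.1.27]{JS}.

\subsection{The link between the underlying process and the random measure}

\begin{hypothesis}\label{HX}
$X=X^i+X^p$, where $X^p$ is c\`adl\`ag and predictable, $X^i$ is c\`adl\`ag, adapted
and quasi-left-continuous, and for some predictable field $\tilde\gamma$
\begin{equation}\label{gamma}
\Delta X^i_t=\tilde\gamma(t,\beta_t)\,\one_D(t).
\end{equation}
\end{hypothesis}

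\begin{remark}
In \cite[Hypothesis 2.9]{BR18}, condition \eqref{gamma} is stated in the equivalent form
that $\{\Delta X^i\ne0\}\subset D$ and $\Delta X^i_t=\tilde\gamma(t,e)$,
$d\P\,\mu(dt\,de)$-a.e. That hypothesis also requires $\{\Delta X^p\ne0\}\subset J$,
which we do not need.
\end{remark}

The jumps of $X^p$ are exhausted by a sequence of predictable times \cite[I.2.24]{JS},
and quasi-left-continuity means that $X^i$ a.s.\ does not jump at a predictable time.
Hence
\begin{equation}\label{disjoint}
\Delta X^i\,\Delta X^p=0 .
\end{equation}

\subsection{Covariation and differentiation of measures}

The covariation $[F,G]$ of two c\`adl\`ag processes is the limit as $\eps\downarrow0$,
uniformly in $t$ in probability, of
\[
\frac1\eps\int_0^t(F_{(s+\eps)\wedge t}-F_s)(G_{(s+\eps)\wedge t}-G_s)\,ds ,
\]
when this limit exists. It is bilinear. For two semimartingales it exists and equals the
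usual bracket \cite[Proposition 1.1]{RV}.

Write $\Delta_\eps F_s=F_{s+\eps}-F_s$. For fixed $t<T$, deleting ``$\wedge\,t$''
changes the integrand only for $s\in\,]t-\eps,t]$. The change tends to $0$ uniformly,
because the paths are bounded and right-continuous at $t$. So, if $[F,G]$ exists and
$0\le a<b<T$,
\begin{equation}\label{cov}
\frac1\eps\int_a^b\Delta_\eps F_s\,\Delta_\eps G_s\,ds\longrightarrow[F,G]_b-[F,G]_a
\quad\text{in probability.}
\end{equation}

A process $X$ has \emph{finite quadratic variation} if $[X,X]$ exists, in which case
$[X,X]$ is c\`adl\`ag and increasing. It is a \emph{special weak Dirichlet process} if
\begin{equation}\label{swd}
X=X^c+M^d+A,
\end{equation}
where $X^c$ and $M^d$ are local martingales, respectively continuous and purely
discontinuous, and $A$ is predictable, null at $0$, with $[A,N]=0$ for every continuous
local martingale $N$.

We also recall the Lebesgue--Besicovitch theorem \cite[Sections 1.6, 1.7]{EG}. Let $m$
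be a finite positive Borel measure on $\R$ and $\kappa$ a finite signed one. For
$m$-a.e.\ $t$, one has $m([t-r,t+r])>0$ for all $r>0$, and
\begin{equation}\label{LB}
\lim_{r\downarrow0}\frac{\kappa([t-r,t+r])}{m([t-r,t+r])}=\frac{d\kappa}{dm}(t)\in\R ,
\end{equation}
where $d\kappa/dm$ is the density of the absolutely continuous part of $\kappa$.

\section{BSDEs driven by a random measure}\label{S3}

Let $M$ be a continuous local martingale with $M_0=0$, and let $(Y,Z,U)$ solve
\eqref{BSDE}. Thus $Y$ is adapted and c\`adl\`ag, $Z$ is progressively measurable with
$\int_0^TZ_s^2\,d\langle M\rangle_s<\infty$ a.s., $U\in\mathcal G^2_{\rm loc}(\mu)$, and
\begin{equation}\label{fwd}
Y=Y_0-B+\int_0^\cdot Z_s\,dM_s+U\star(\mu-\nu),
\end{equation}
where $B_t$ is the sum of the $d\zeta$ and $\lambda$ integrals over $]0,t]$. As in
\cite{BR18}, the drift $B$ is a predictable c\`adl\`ag process of finite variation (see
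Remark \ref{Rdrift}). Nothing else about the coefficients will be used, so the results
hold for every triple satisfying \eqref{fwd} with such a $B$.

\subsection{Identification of $U$}

\begin{theorem}\label{TU}
Let $(X,\mu)$ satisfy Hypothesis \ref{HX}, and suppose that $Y_t=v(t,X_t)$ for a Borel
function $v$. Then the field
\[
H_t(e):=U_t(e)-\big(v(t,X_{t-}+\tilde\gamma(t,e))-v(t,X_{t-})\big)
\]
belongs to $\mathcal G^2(\mu)$ and
\begin{equation}\label{Hint}
H\star(\mu-\nu)=0 .
\end{equation}
Moreover, for some predictable process $l$,
\begin{equation}\label{Hl}
H_t(e)=l_t\,\one_K(t),\qquad d\P\,\nu(dt\,de)\text{-a.e.}
\end{equation}
In particular $H=0$, $d\P\,\nu^c$-a.e., and $H=l\,\one_K$, $d\P\,\nu^d$-a.e.
\end{theorem}

\begin{proof}
Let $G=U-H$. By \eqref{gamma}, both on and off $D$,
\[
G_t(\beta_t)\one_D(t)=v(t,X_{t-}+\Delta X^i_t)-v(t,X_{t-}).
\]
By \eqref{disjoint}, one of $\Delta X^i_t$, $\Delta X^p_t$ is zero and the other is
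$\Delta X_t$. In either case
\[
G_t(\beta_t)\one_D(t)+v(t,X_{t-}+\Delta X^p_t)=v(t,X_t)=Y_t .
\]
On the other hand, \eqref{fwd} gives
$Y_t=Y_{t-}-\Delta B_t+U_t(\beta_t)\one_D(t)-\hat U_t$. Comparing the two expressions,
\begin{equation}\label{key}
H_t(\beta_t)\,\one_D(t)=l_t,\qquad\text{where}\quad
l_t:=\hat U_t+\Delta B_t+v(t,X_{t-}+\Delta X^p_t)-Y_{t-}.
\end{equation}
Each of the four terms of $l$ is predictable.

On $D$, identity \eqref{key} says that $|H-l|\star\mu_T=0$. By \eqref{comp},
$|H-l|\star\nu_T=0$ a.s. Off $D$, it says that $l=0$. So $\{l\ne0\}$ is a predictable
subset of $D$, and $l=l\,\one_K$ by \eqref{Kmax}. This proves \eqref{Hl}, and the last
assertion follows since $K\subset J$.

Finally, $|H-l|\star\nu_T=0$ implies that a.s., for every $t$, the integral $\hat H_t$
converges absolutely and equals $l_t\,\nu(\{t\}\times\R)=l_t$. By \eqref{key},
$\tilde H=0$. Therefore $H\in\mathcal G^2(\mu)$, and \eqref{Hint} holds by the
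definition of the stochastic integral.
\end{proof}

\subsection{Identification of $Z$}

\begin{theorem}\label{TZ}
Let $X$ be a special weak Dirichlet process of finite quadratic variation, decomposed as
in \eqref{swd}, and suppose that $Y_t=v(t,X_t)$ with $v\in C^{0,1}$. Then
\begin{equation}\label{Zid}
Z_t=\partial_xv(t,X_t)\,\frac{d\langle X^c,M\rangle_t}{d\langle M\rangle_t},\qquad
d\P\,d\langle M\rangle_t\text{-a.e.}
\end{equation}
\end{theorem}

We first dispose of the time increment
$\alpha^\eps_s:=v(s+\eps,X_s)-v(s,X_s)$, which is $\mathcal F_s$-measurable.

\begin{lemma}\label{Ltime}
For $0\le a<b<T$, $\ \frac1\eps\int_a^b\alpha^\eps_s\,\Delta_\eps M_s\,ds\to0$ in
probability as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
Fix $k>0$. Let $N$ be $M$ stopped when $\langle M\rangle$ reaches $k$, and set
$\eta_s=\alpha^\eps_s\one_{\{|X_s|\le k\}}\Delta_\eps N_s$. On the event
$\{\sup|X|\le k,\ \langle M\rangle_T<k\}$, whose probability tends to $1$ as
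$k\to\infty$, we have $\eta_s=\alpha^\eps_s\Delta_\eps M_s$ for all $s$. So it suffices
to show that $\frac1\eps\int_a^b\eta_s\,ds\to0$ in $L^2$.

The variable $\eta_s$ is $\mathcal F_{s+\eps}$-measurable and
$\E[\eta_s\,|\,\mathcal F_s]=0$. Hence $\E[\eta_r\eta_s]=0$ if $|r-s|\ge\eps$. For
$|r-s|<\eps$ we use $\eta_r\eta_s\le(\eta_r^2+\eta_s^2)/2$. With
$w_\eps=\sup\{|v(s+\eps,x)-v(s,x)|:s\in[a,b],\,|x|\le k\}$, this gives
\[
\E\Big[\Big(\frac1\eps\int_a^b\eta_s\,ds\Big)^2\Big]
\le\frac2\eps\int_a^b\E[\eta_s^2]\,ds
\le\frac{2w_\eps^2}{\eps}\,\E\int_a^b\Delta_\eps\langle N\rangle_s\,ds
\le\frac{2w_\eps^2}{\eps}\,\E\int_b^{b+\eps}\langle N\rangle_s\,ds
\le2k\,w_\eps^2 .
\]
Since $v$ is uniformly continuous on compact sets, $w_\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TZ}]
Let $m=d\langle M\rangle$ and $q=d[X,X]$. Let $\theta$ be a predictable version of
$d\langle X^c,M\rangle/d\langle M\rangle$, which exists by the Kunita--Watanabe
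inequality. The bracket of $M$ with a purely discontinuous local martingale, or with an
adapted process of finite variation, is zero. So \eqref{fwd} and \eqref{swd} give
\[
[Y,M]=\int_0^\cdot Z\,dm,\qquad[X,M]=\int_0^\cdot\theta\,dm .
\]

By diagonal extraction, choose $\eps_n\downarrow0$ along which, almost surely and for
all rationals $0<a<b<T$, the convergence in Lemma \ref{Ltime} holds, together with
\eqref{cov} for the pairs $(Y,M)$, $(X,M)$, $(X,X)$ and $(M,M)$. Fix an $\omega$ in this
almost sure event. The measure $m$ has no atoms and $X$ has countably many jumps.
Therefore $m$-almost every $t$ lies in $]0,T[$, is a continuity point of $X$, and
satisfies \eqref{LB} for the three measures $Z\,dm$, $\theta\,dm$ and $q$, with limits
$Z_t$, $\theta_t$ and $\frac{dq}{dm}(t)$. Fix such a $t$ and put
$c=\partial_xv(t,X_t)$. We show that $Z_t=c\,\theta_t$.

Let $\rho>0$. Since $X$ is continuous at $t$, there is an open interval
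$I\subset\,]0,T[$ containing $t$ such that $|\partial_xv(s,x)-c|\le\rho$ for all
$s\in I$ and all $x$ in the convex hull of $X(I)$. We have
$\Delta_\eps Y_s-\alpha^\eps_s=v(s+\eps,X_{s+\eps})-v(s+\eps,X_s)$, so the mean value
theorem yields
\[
|\Delta_\eps Y_s-\alpha_s^\eps-c\,\Delta_\eps X_s|\le\rho\,|\Delta_\eps X_s|
\qquad\text{whenever } s,\,s+\eps\in I .
\]
For rationals $a<b$ in $I$ and $\eps$ small, the Cauchy--Schwarz inequality then gives
\[
\Big|\frac1\eps\int_a^b(\Delta_\eps Y_s-\alpha_s^\eps-c\,\Delta_\eps X_s)\,
\Delta_\eps M_s\,ds\Big|
\le\rho\,\Big(\frac1\eps\int_a^b(\Delta_\eps X_s)^2ds\Big)^{1/2}
\Big(\frac1\eps\int_a^b(\Delta_\eps M_s)^2ds\Big)^{1/2}.
\]
Passing to the limit along $(\eps_n)$, we obtain
\begin{equation}\label{local}
\Big|\int_a^bZ\,dm-c\int_a^b\theta\,dm\Big|\le\rho\;q(]a,b])^{1/2}\,m(]a,b])^{1/2}.
\end{equation}
Both sides are right-continuous in $a$ and $b$, so \eqref{local} holds for all real
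$a<b$ in $I$. Take $a=t-r$ and $b=t+r$, divide by $m([t-r,t+r])$, and let
$r\downarrow0$. By \eqref{LB},
\[
|Z_t-c\,\theta_t|\le\rho\,\Big(\frac{dq}{dm}(t)\Big)^{1/2}.
\]
The last factor is finite and $\rho$ is arbitrary, so $Z_t=c\,\theta_t$.
\end{proof}

\begin{remark}\label{Rcompare}
Theorems \ref{TU} and \ref{TZ} contain Theorem 3.8 of \cite{BR18}. Its conclusions are
\eqref{Zid}, \eqref{Hint} and, provided $H\in\mathcal G^2_{\rm loc}(\mu)$, also
\eqref{Hl}. Its assumptions are those of our two theorems, together with the following.
\begin{itemize}
\item[(a)] $D\setminus K$ is a countable union of graphs of totally inaccessible times.
\item[(b)] $\mu(\{S\},\cdot)=\nu(\{S\},\cdot)$ for each predictable time $S$ with graph
in $K$.
\item[(c)] $\{\Delta X^p\ne0\}\subset J$, and the filtration is generated by $\mu$ and
$M$.
\item[(d)] The sums of $|\Delta X_s|$ and of
$|\Delta Y_s-\partial_xv(s,X_{s-})\Delta X_s|$ over the times $s\le\cdot$ with
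$|\Delta X_s|>1$ are locally integrable.
\end{itemize}
Condition (b) was already removed in \cite{BR20}, where (a) is kept in the equivalent
form $J=K$. Theorem \ref{TU} alone contains Theorem 3.14 of \cite{BR18}, which concerns
the case $M=\zeta=0$ under continuity and summability conditions on $v$ and $Y$.
\end{remark}

\begin{remark}\label{Rdrift}
The predictability of $B$ is what allows \eqref{fwd} to be read as a canonical
decomposition in \cite{BR18}. It is clear when $\tilde f$ is predictable in
$(\omega,s)$. Under (a), (b) and the assumptions of Theorem \ref{TU} on $X$ and $v$, it
holds even if $\tilde f$ is only measurable.

Indeed, with the usual $\sigma$-finiteness convention for predictable random measures,
$V\star\lambda_T$ is integrable for some predictable field $V>0$. The predictable set
$\Lambda=\{\Delta(V\star\lambda)>0\}$ contains the jumps of $B$ and is exhausted by
predictable times $S$. At such a time $\Delta X^i_S=0$. Also
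$\mu(\{S\},\cdot)=\nu(\{S\},\cdot)$: on $K$ this is (b), and off $K$ both sides vanish
by (a) and \eqref{comp}. Thus $\tilde U_S=0$, and
$\Delta B=(Y_--v(\cdot,X_-+\Delta X^p))\one_\Lambda$ is predictable. Since $B$ is
adapted by \eqref{fwd}, $B=B_-+\Delta B$ is predictable.
\end{remark}

\section{Applications}\label{S4}

In both examples $(Y,Z,U)$ satisfies \eqref{fwd}, and $Y_t=v(t,X_t)$ with $v$ Borel.

\subsection{Jump-diffusions}

Let $M=W$ be a Brownian motion and $\mu$ a Poisson random measure with
$\nu(ds\,de)=\pi(de)\,ds$. Let $X$ solve
\[
dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s+\int_\R\gamma(X_{s-},e)\,(\mu-\nu)(ds\,de).
\]

\begin{corollary}
$U_s(e)=v(s,X_{s-}+\gamma(X_{s-},e))-v(s,X_{s-})$, $d\P\,\pi(de)\,ds$-a.e. If
$v\in C^{0,1}$, then also $Z_s=\sigma(X_s)\,\partial_xv(s,X_s)$, $d\P\,ds$-a.e.
\end{corollary}

\begin{proof}
Here $J=K=\emptyset$, and by \eqref{comp} the graph of a predictable time does not meet
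$D$. So Hypothesis \ref{HX} holds with $X^i$ the integral against $\mu-\nu$, $X^p$
continuous and $\tilde\gamma(s,e)=\gamma(X_{s-},e)$. Moreover $X$ is a special
semimartingale with $d\langle X^c,W\rangle_s=\sigma(X_s)\,ds$. Theorems \ref{TU} and
\ref{TZ} apply.
\end{proof}

The linear growth of $\partial_xv$, assumed in \cite[Section 4.1]{BR18}, is thus
unnecessary.

\subsection{Pure jump and piecewise deterministic processes}

Let $X$ be adapted and c\`adl\`ag with finitely many jumps, and let
$\mu=\sum_s\one_{\{\Delta X_s\ne0\}}\delta_{(s,X_s)}$. Assume that $X=\psi(X_-)$ on $J$
for a Borel function $\psi$. This covers the pure jump Markov processes of
\cite[Section 4.2]{BR18}, for which $J=\emptyset$. It also covers the piecewise
deterministic processes of \cite[Section 4.3]{BR18}, for which $J$ is the set of times
at which $X_-$ is on the boundary.

\begin{corollary}
$U_s(e)=v(s,e)-v(s,X_{s-})$, $d\P\,\nu^c(ds\,de)$-a.e., and $U_s(e)=l_s\one_K(s)$,
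$d\P\,\nu^d(ds\,de)$-a.e., for a predictable process $l$.
\end{corollary}

\begin{proof}
By \eqref{comp}, the graph of a predictable time does not meet $D\setminus J$. So
$X^i=\sum_{s\le\cdot}\Delta X_s\one_{J^c}(s)$ is quasi-left-continuous. The adapted
process $X^p=X-X^i$ is predictable, because $\Delta X^p=(\psi(X_-)-X_-)\one_J$ is.
Theorem \ref{TU} applies with $\tilde\gamma(s,e)=(e-X_{s-})\one_{J^c}(s)$.
\end{proof}

\end{document}
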